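\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\title{The asymptotic composition factors of projective outer functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Outer functor; bead representation; Lie algebra homology; configuration space; moduli of curves}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\catlie}{\mathbf{Cat}\hspace{1pt}\mathfrak{Lie}}
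\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\schur}{\mathbb{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The projective analytic outer functors on free groups are described by the homology of free Lie algebras with coefficients in tensor powers of the adjoint representation. We determine the multiplicities of their composition factors asymptotically, as the polynomial degree $m$ tends to infinity. The result is uniform over all simple functors other than the symmetric and exterior powers, whose multiplicities are known. It states that the differential of the two-term complex computing the homology has asymptotically maximal rank on each isotypic component. In particular, the homology moves from degree one to degree zero as the number of tensor factors passes $\log m$.

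We also prove that the compactly supported cohomology of the configuration spaces of a graph of genus at least two is asymptotically concentrated in the top degree. As a consequence, the top Betti number of the tropical moduli space $\Delta_{2,m}$ is asymptotic to $m!/12$.
\end{abstract}

\maketitle

\section{Introduction}

An {\em outer functor}, in the sense of Powell and Vespa \cite{PV}, is a functor on finitely-generated free groups that sends inner automorphisms to identities. Over $\rat$, the simple polynomial outer functors are indexed by partitions. The first structural question about this category is then to find the composition factors of its projective objects.

Powell \cite[Theorems 4 and 5]{P_outer} turned this into a question on Lie algebra homology. Let $\lie(V)$ be the free Lie algebra on $V$ and, for $i\in\{0,1\}$, set
\[
\HH_i(m,n):=\text{the multilinear part of } H_i\big(\lie(\rat^m);\lie(\rat^m)^{\otimes n}\big).
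\]
Analytic contravariant outer functors form a full subcategory of the modules over the PROP $\catlie$ and, in this subcategory, $\HH_0(m,-)$ is the projective cover of $\rat\sym_m$. For $\lambda\vdash n$, write $h_i(m,\lambda)$ for the multiplicity in $\HH_i(m,n)$ of the simple $\sym_n$-module $S_\lambda$. Thus $h_0(m,\lambda)$ is the multiplicity of a simple functor in a projective generator.

The same numbers arise elsewhere. They count composition factors of the bead representations of $\mathrm{Out}(F_g)$, the description of which was posed as a problem by Turchin and Willwacher \cite[Section 2.5]{TW}. They govern the compactly supported cohomology of configuration spaces of graphs, and parts of the cohomology of the moduli spaces $\mathcal M_{2,m}$ \cite{BCGY,GH,CW}. Hainaut \cite{Hainaut} uses them to study extensions between outer functors.

The values are known when $\lambda$ is a row or a column \cite[Section 1.2]{GH}, when $m\leq 10$ \cite{GH}, and when $m-n\leq 2$ \cite{P_two}. Certain families of $\sym_m$-isotypic components are calculated in \cite{PV,P_baby}. For general $m$ and $\lambda$, one has the lower bounds given by the Euler characteristic, as in \cite{GH}. With $f^\lambda=\dim S_\lambda$ and $c(m,n)$ the unsigned Stirling number of the first kind, this reads
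\[
h_0(m+1,\lambda)-h_1(m+1,\lambda)=f^\lambda\big(c(m,n-1)-c(m,n)\big).
\]
Our main result is that these lower bounds are asymptotically attained, in the following uniform sense.

\begin{THM}[Theorem \ref{thm:main}]\label{THM:main}
For each $\eps>0$ there exists $m_0$ with the following property. If $m\geq m_0$, $n$ is arbitrary and $\lambda\vdash n$ is neither $(n)$ nor $(1^n)$, then
\begin{align*}
h_0(m+1,\lambda)&=f^\lambda\big(c(m,n-1)-c(m,n)\big)_+ + e,\\
h_1(m+1,\lambda)&=f^\lambda\big(c(m,n)-c(m,n-1)\big)_+ + e,
\end{align*}
where $0\leq e\leq \eps f^\lambda\min\{c(m,n-1),c(m,n)\}$.
\end{THM}

The two excluded families are those calculated in \cite{GH}, and the conclusion is false for both. For all other partitions there is a transition at $n=\log m$, whatever the shape of $\lambda$. Namely, if $n\leq m$ and $n/\log m\to\theta\in[0,\infty]$, then
\begin{equation}\label{eqn:transition}
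\frac{h_0(m+1,\lambda)}{f^\lambda c(m,n-1)}\longrightarrow (1-\theta^{-1})_+,
\qquad
\frac{h_1(m+1,\lambda)}{f^\lambda c(m,n)}\longrightarrow (1-\theta)_+ .
\end{equation}

For a free group of fixed rank, almost all of the dimension comes from $n$ of the order of $\log m$. It is therefore this range that matters in the geometric applications. For these we prove estimates with an explicit error term.

\begin{THM}[Corollary \ref{cor:conf}]\label{THM:conf}
Let $\Gamma$ be a finite connected graph with first Betti number $g\geq2$. As $m\to\infty$,
\begin{gather*}
\dim H^m_c(\Conf_m(\Gamma);\rat)=\frac{(m+g-2)!}{(g-2)!}\big(1+O(m^{-1/100})\big),\\
(m-1)!\,m^{\log g-o(1)}\leq\dim H^{m-1}_c(\Conf_m(\Gamma);\rat)=O\big((m-1)!\,m^{g-1-1/100}\big).
\end{gather*}
\end{THM}

The reduced homology of the tropical moduli space $\Delta_{2,m}$ is the top weight cohomology of $\mathcal M_{2,m}$. Chan \cite{Chan} showed that it lies in degrees $m+1$ and $m+2$, with Euler characteristic $(-1)^m m!/12$ for $m\geq4$. The two Betti numbers are calculated for $m\leq 11$ in \cite{BCGY}. We separate them for large $m$.

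\begin{THM}[Corollary \ref{cor:moduli}]\label{THM:moduli}
As $m\to\infty$,
\begin{gather*}
\dim \widetilde H_{m+2}(\Delta_{2,m};\rat)=\frac{m!}{12}\big(1+O(m^{-1/100})\big),\\
m!\,m^{\log 2-1-o(1)}\leq\dim \widetilde H_{m+1}(\Delta_{2,m};\rat)=O\big(m!\,m^{-1/100}\big).
\end{gather*}
\end{THM}

The starting point for Theorem \ref{THM:main} is that large projective $\catlie$-modules are built out of small ones. Here $\odot$ is the convolution product of \cite[Section 5]{P_outer}.

\begin{THM}[Theorem \ref{thm:blocks}]\label{THM:blocks}
For $m\in\nat$ and $s\geq1$, the module $\catlie(m,-)$ has a finite filtration with subquotients of the form $\catlie(s,-)^{\odot j}\odot\catlie(r,-)$, where $0\leq r<s$.
\end{THM}

To use this, we regard the differential as an action of a tensor algebra, for which truncated free modules have maximal rank. We find a long truncated free module as a subquotient of one convolution power. Such subquotients then fill almost all of a high power, as for tensor powers of a faithful representation of a finite group (cf.\ \cite{BK}). This argument does not see partitions close to a row or a column. For those, and for the error terms above, we use a variant of the bracket matching of Greene and Kleitman \cite{GK}.

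The results are asymptotic. We do not obtain exact multiplicities, nor a rate of convergence in Theorem \ref{THM:main}, and the $\sym_m$-action is controlled only on average (Remark \ref{rem:plancherel}). The exponent $1/100$ has not been optimized. We expect the lower bounds in Theorems \ref{THM:conf} and \ref{THM:moduli} to give the true exponents, but do not prove this.

\subsection{Notation}
We work over $\rat$. We write $\mathbf n=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$, and $\log$ is the natural logarithm. The Stirling numbers are defined by $t(t+1)\cdots(t+m-1)=\sum_n c(m,n)t^n$. The coefficient of $t^i$ in a polynomial $Q$ is $Q_i$.

The conjugate of $\lambda$ is $\lambda'$ and its Schur functor is $\schur_\lambda$. For $M$ a finite direct sum of Schur functors, $M_d$ is the homogeneous part of degree $d$ and $[M:\lambda]$ is the multiplicity of $\schur_\lambda$. We write $M\leq M'$ if $M$ is isomorphic to a summand of $M'$.

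\tableofcontents

\part{The algebraic structure}

This part contains the exact statements on which the estimates rely.

\section{A model in terms of forests}

The aim of this section is to express $h_i(m+1,\lambda)$ using an explicit module over a tensor algebra.

\subsection{Reducing the complex}
Let $L$ be the free Lie algebra on $V=\langle v_1,\dots,v_m\rangle$ and let $A=T(V)$ be its enveloping algebra. Then $\catlie(m,n)$ is the multilinear part of $L^{\otimes n}$. We use the right adjoint action and its tensor powers. For $u=u_1\otimes\dots\otimes u_n$, let $u_{\hat\imath}$ be obtained by omitting $u_i$. Define the $\sym_n$-equivariant map
\[
d=(d_i)\ :\ \catlie(m,n)\longrightarrow\bigoplus_{i=1}^n\catlie(m,\mathbf n\setminus\{i\}),\qquad d_i(u)=u_{\hat\imath}\cdot u_i .
\]
The component $d_n$ is the operation $\widetilde\mu(n-1)$ of \cite{P_outer}.

Recall that, for a right $A$-module $M$, the diagonal module $A\otimes M$ is free, since
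\begin{equation}\label{eqn:untwist}
A\otimes M\to A\otimes M,\qquad w\otimes u\mapsto(1\otimes u)\cdot w
\end{equation}
is bijective.

\begin{lem}\label{lem:reduce}
There are isomorphisms of $\sym_n$-modules $\HH_1(m+1,n)\cong\ker d$ and $\HH_0(m+1,n)\cong\operatorname{coker}d$.
\end{lem}

\begin{proof}
Put $V^+=V\oplus\rat v_0$ and $L^+=\lie(V^+)$. The homology is that of the multilinear part of the action map $(L^+)^{\otimes n}\otimes V^+\to (L^+)^{\otimes n}$. The part of $L^+$ that is linear in $v_0$ is the free module $v_0A$. Hence the part of the complex that is linear in $v_0$ is
\[
(M\otimes V)\oplus(L^{\otimes n}\otimes v_0)\longrightarrow M,\qquad M=\bigoplus_i v_0A\otimes L^{\otimes(\mathbf n\setminus\{i\})}.
\]
By \eqref{eqn:untwist}, the map $M\otimes V\to M$ is injective, with cokernel $\bigoplus_i L^{\otimes(\mathbf n\setminus\{i\})}$. The image of $u\otimes v_0$ is $-\sum_i v_0u_i\otimes u_{\hat\imath}$, which equals $\sum_i v_0\otimes u_{\hat\imath}\cdot u_i$ in this cokernel.
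\end{proof}

\subsection{Forests}
A {\em forest} on a finite totally ordered set specifies, for each vertex $k$, either that $k$ is a root or a parent $p(k)<k$. There are $c(m,n)$ forests on $\mathbf m$ with $n$ roots. To {\em cut at} a non-root $k$ is to make it a root.

A tree $F$ on a subset of $\mathbf m$ defines $\langle F\rangle\in L$ recursively. A single vertex $r$ gives $v_r$. Otherwise, let $k$ be the largest vertex; then $\langle F\rangle$ is obtained from $\langle F\setminus k\rangle$ by substituting $[v_{p(k)},v_k]$ for $v_{p(k)}$. This is the Lie counterpart of Arnold's basis \cite{Arnold}.

\begin{lem}\label{lem:graft}
Let $F,F'$ be trees on disjoint sets, with roots $r<r'$. Then
\[
[\langle F\rangle,\langle F'\rangle]=\sum_{j\in F,\ j<r'}\langle F\circ_jF'\rangle,
\]
where $F\circ_jF'$ is obtained by setting $p(r')=j$. The forests on $\mathbf m$ with roots labelled bijectively by $\mathbf n$ give a basis of $\catlie(m,n)$.
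\end{lem}

\begin{proof}
If $r'$ is the largest vertex, the formula says that $[-,v_{r'}]$ is a derivation. Otherwise it follows by induction, on applying the substitution for the largest vertex to both sides. Thus the $(s-1)!$ trees on a set of size $s$ span the corresponding multilinear part of $L$, which has dimension $(s-1)!$.
\end{proof}

\subsection{Modules over the tensor algebra}
Let $W$ be a variable finite-dimensional vector space and put $T=T(W)$.

\begin{defn}
A {\em $T$-module} is a finite direct sum $M$ of Schur functors of $W$, together with a natural map $W\otimes M\to M$. The kernel and cokernel of this map are denoted $\Ker M$ and $\Cok M$. The module is {\em trivial} if the map is zero. On a tensor product of $T$-modules, $W$ acts by the Leibniz rule.
\end{defn}

For $Q\in\nat[t]$, we write $Q(W)$ for the trivial module $\bigoplus_i(W^{\otimes i})^{\oplus Q_i}$. The truncated free module $\EE_r:=T/T_{>r}$ satisfies
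\begin{equation}\label{eqn:E}
\Cok\EE_r=\rat,\qquad\Ker\EE_r=W\otimes W^{\otimes r}.
\end{equation}

\begin{nota}
Write $M\succeq M'$ if $M'$ is obtained from $M$ by a finite sequence of steps, each replacing a module by the associated graded of a finite filtration by submodules.
\end{nota}

This relation is compatible with direct sums and tensor products. Filtering by degree shows that $M\succeq M'$ for $M'$ the trivial module with the same underlying functor. By the snake lemma,
\begin{equation}\label{eqn:semicont}
M\succeq M'\quad\Longrightarrow\quad\Cok M\leq\Cok M'\ \text{ and }\ \Ker M\leq\Ker M'.
\end{equation}

\begin{defn}
Let $\PP_m:=\bigoplus_F W^{\otimes\mathrm{roots}(F)}$, summed over the forests on $\mathbf m$. It is spanned by forests in which each tree has a {\em colour} in $W$. For such a forest and $a\in W$, set
\begin{equation}\label{eqn:action}
a\cdot F=\sum_{k\text{ not a root}}\big(F_k^{b,a}-F_k^{a,b}\big).
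\end{equation}
Here $b$ is the colour of the tree containing $k$, and $F_k^{a',a''}$ is obtained by cutting at $k$, colouring the old root by $a'$ and colouring $k$ by $a''$.
\end{defn}

\begin{prop}\label{prop:model}
One has $h_1(m+1,\lambda)=[\Cok\PP_m:\lambda]$ and $h_0(m+1,\lambda)=[\Ker\PP_m:\lambda]$.
\end{prop}

\begin{proof}
The map $d_i$ is the sum over $j\neq i$ of the operations placing $[u_j,u_i]$ in position $j$. By Lemma \ref{lem:graft}, this operation grafts tree $i$ onto tree $j$ with sign $+$, or tree $j$ onto tree $i$ with sign $-$, according to which root is smaller. Hence applying $(-)^*\otimes_{\sym_n}W^{\otimes n}$ to $d$ gives the map $W\otimes(\PP_m)_{n-1}\to(\PP_m)_n$ of \eqref{eqn:action}. Conclude by Lemma \ref{lem:reduce}.
\end{proof}

\begin{exam}\label{exam:P2}
One has $\PP_2=W\oplus W^{\otimes2}$, with $a\cdot b=b\otimes a-a\otimes b$. The extreme degrees of $\PP_2^{\otimes J}$ therefore give
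\[
(\Cok\PP_2^{\otimes J})_{2J}=(\Sym^2W)^{\otimes J},\qquad(\Ker\PP_2^{\otimes J})_{J+1}=\Sym^{J+1}W.
\]
For the second equality, an element of $W\otimes W^{\otimes J}$ is in the kernel if and only if it is fixed by all the transpositions that move the first factor.
\end{exam}

\section{Tensor powers of small projectives}

This section relates $\PP_m$ to tensor powers of $\PP_s$, and then exhibits truncated free modules within such powers.

\subsection{Dividing a forest into blocks}

\begin{thm}\label{thm:blocks}
Let $s\geq1$. The $T$-module $\PP_m$ has a finite filtration with subquotients of the form $\PP_s^{\otimes j}\otimes\PP_r$, where $0\leq r<s$. Likewise, $\catlie(m,-)$ has a finite filtration with subquotients $\catlie(s,-)^{\odot j}\odot\catlie(r,-)$.
\end{thm}

\begin{proof}
Read the vertices of a forest in increasing order, maintaining a {\em current block}, initially empty. Call $k$ {\em active} if it is a root or if its parent lies in the current block; in this case, add $k$ to the current block. Whenever the current block reaches size $s$, close it and start a new, empty one.

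The {\em type} of the forest is the sequence whose $k$th term is $\infty$ if $k$ is active and $p(k)$ otherwise. It determines the blocks. There are $j$ closed blocks of size $s$, for some $j$, and a last block of size $r<s$. A forest restricts to a forest on each of its blocks. Conversely, replacing these restrictions by arbitrary forests on the same blocks does not change the type, by induction on $k$. Thus the forests of a given type correspond bijectively to families of forests on the blocks.

Order the types lexicographically. Cutting at an active vertex preserves the type. Cutting at an inactive vertex $k$ preserves the first $k-1$ terms and replaces the $k$th by $\infty$, so it increases the type. This gives a filtration of $\PP_m$. In a subquotient only the cuts at active vertices remain. The root of the tree containing an active vertex lies in the same block, so the subquotient is $\PP_s^{\otimes j}\otimes\PP_r$.

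Dually, Lemma \ref{lem:graft} shows that the types filter $\catlie(m,-)$. A graft survives in a subquotient exactly when it joins two vertices of the same block. This is the structure of the convolution product, as described in \cite[Section 5]{P_outer}.
\end{proof}

Making all but $J$ of the tensor factors trivial gives:

\begin{cor}\label{cor:blocks}
For $s,J\geq1$ and $m\in\nat$, one has $\PP_m\succeq\big(\PP_s^{\otimes J}\otimes Q(W)\big)\oplus R(W)$ for some $Q,R\in\nat[t]$ with $\deg R<sJ$.
\end{cor}

\subsection{Truncated free subquotients}
Let $U\subset W^{\otimes3}$ be the image of $1-\gamma$, where $\gamma$ is a $3$-cycle. Thus $U\cong\schur_{(2,1)}(W)^{\oplus2}$, and $\gamma$ fixes no non-zero element of $U$. We regard $U$ as a trivial module.

\begin{prop}\label{prop:free}
For $r\geq1$, the $T$-module $\PP_{r+1}^{\otimes3r}$ has $\EE_r\otimes U^{\otimes r}$ as a subquotient.
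\end{prop}

\begin{proof}
For $j\geq1$ and $w=b_1\cdots b_j\in W^{\otimes j}$, let $\iota(w)\in\PP_{r+1}$ be the sum of all ways of cutting the path $1,2,\dots,r+1$ into $j$ intervals, coloured $b_1,\dots,b_j$ in order. The map $\iota$ is injective for $j\leq r+1$. By \eqref{eqn:action},
\[
a\cdot\iota(w)=\sum_i\iota\big(b_1\cdots(b_ia-ab_i)\cdots b_j\big)=\iota(wa-aw).
\]
Hence $z\in\lie(W)_k$ acts by $z\cdot\iota(w)=(-1)^k\iota(zw-wz)$. Use $\iota$ to embed $U$ in the degree $3$ part of $M:=\PP_{r+1}^{\otimes3}$.

We claim that the action map $\lie(W)_k\otimes U\to M$ is injective for $1\leq k\leq r$. It has three components, according to the tensor factor that is acted upon. The $i$th component vanishes on an element of $\lie(W)_k\otimes U\subset W^{\otimes(k+3)}$ if and only if that element is fixed by the cycle $\gamma_i=(1\ 2\ \cdots\ k\ \ k+i)$. Now $\gamma_1^{-1}\gamma_2$ and $\gamma_1^{-1}\gamma_3$ are $3$-cycles on $\{k,k+1,k+2\}$ and $\{k,k+1,k+3\}$. They generate the alternating group on $\{k,\dots,k+3\}$. An element of the kernel is therefore fixed by a $3$-cycle on the last three factors, hence is zero. This proves the claim.

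It follows that $T_{\leq r}\otimes U^{\otimes r}\to M^{\otimes r}$ is injective. Indeed, consider a non-zero element, of Poincar\'e--Birkhoff--Witt filtration exactly $j\leq r$. Project its image to $M_{>3}^{\otimes j}\otimes M_3^{\otimes(r-j)}$. Products of fewer than $j$ Lie elements contribute zero, whereas $z_1\cdots z_j\otimes(u_1\otimes\dots\otimes u_r)$ contributes
\[
\sum_{\sigma\in\sym_j}z_{\sigma(1)}u_1\otimes\dots\otimes z_{\sigma(j)}u_j\otimes u_{j+1}\otimes\dots\otimes u_r .
\]
The projection is thus the image of the symbol under the embedding $\Sym^j\lie(W)\to\lie(W)^{\otimes j}$, followed by a tensor product of injective maps. So it is non-zero.

Consequently, the submodule generated by $U^{\otimes r}$, modulo its part of degree greater than $4r$, is $\EE_r\otimes U^{\otimes r}$.
\end{proof}

\section{Pointed forests}

Here we study forests with one distinguished tree. The resulting modules can be broken up entirely into truncated free modules.

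\subsection{Two actions}
Let $\NN_m$ be spanned by the forests on $\{0\}\cup\mathbf m$ in which every root other than $0$ is coloured by $W$. Its underlying functor is $B(W)$ for $B=(t+1)\cdots(t+m)$. For $a\in W$, define three operators:
\begin{itemize}
\item $\rho_a$ is the sum of the cuts at the non-zero vertices of the tree of $0$, the new root being coloured $a$;
\item $D_a$ is given by \eqref{eqn:action}, summed over the non-roots outside the tree of $0$;
\item $\nabla_a=\rho_a+D_a$.
\end{itemize}

\begin{lem}\label{lem:two_actions}
The operators $\nabla_a$ and $\rho_b$ commute for all $a,b\in W$. The $T$-modules $(\NN_m,\nabla)$ and $(\NN_m,\rho)$ are isomorphic.
\end{lem}

\begin{proof}
Identify $v_0A$ with $A$. As in Proposition \ref{prop:model}, the two actions are obtained by transposing the following maps on the multilinear part of $A\otimes L^{\otimes n}$:
\[
\rho_i(w\otimes u)=wu_i\otimes u_{\hat\imath},\qquad\nabla_i(w\otimes u)=(w\otimes u_{\hat\imath})\cdot u_i .
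\]
For any right $L$-module $M$, the action $M\otimes L\to M$ is a morphism of modules. Hence both maps are $A$-linear for the diagonal actions. In particular, $\rho_j$ commutes with $\nabla_i$ for $i\neq j$, which gives the first statement.

Let $\chi$ be the antipode of $A$ and put $\Theta(w\otimes u)=(-1)^n(1\otimes u)\cdot\chi(w)$. This is $\sym_n$-equivariant, preserves multidegrees and is bijective, by \eqref{eqn:untwist}. Since $\chi(wu_i)=-u_i\chi(w)$,
\[
\nabla_i\Theta(w\otimes u)=(-1)^n(1\otimes u_{\hat\imath})\cdot u_i\chi(w)=\Theta\rho_i(w\otimes u).\qedhere
\]
\end{proof}

\subsection{Scanning a forest}\label{subsect:scan}
The {\em plain scan} of a forest on $\{0\}\cup\mathbf m$ maintains a stack of vertices, which initially contains only $0$. For $k=1,\dots,m$, writing $\tau$ for the top of the stack, it takes one of the following steps.
\begin{itemize}
\item $(\mathrm{idle},j)$: if $k$ has a parent $j\neq\tau$, do nothing.
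\item $\mathrm{push}$: if $k$ is a root, or if $p(k)=\tau$ and $\tau$ is in the tree of $0$, put $k$ on the stack.
\item $\mathrm{pop}$: if $p(k)=\tau$ and $\tau$ is not in the tree of $0$, remove $\tau$.
\end{itemize}
The {\em restricted scan}, needed only in Section \ref{sect:power}, applies to forests whose non-zero roots are coloured by two letters $x,y$. It differs by one rule.
\begin{itemize}
\item $\mathrm{discard}$: if $k$ and $\tau$ are both roots coloured $y$, remove $\tau$ instead of pushing $k$.
\end{itemize}
In either case, the {\em record} of the forest is the sequence of steps. Order the steps by
\[
(\mathrm{idle},0)<(\mathrm{idle},1)<\dots<\mathrm{push}<\mathrm{pop}<\mathrm{discard},
\]
and order the records lexicographically.

At every stage the stack, read from the bottom, is $0=k_0<k_1<\dots<k_r$, where $k_0,\dots,k_i$ is a path in the tree of $0$ and $k_{i+1},\dots,k_r$ are roots, for some $i$. The vertices of the path are never removed. For the final stack, we call $k_0,\dots,k_i$ the {\em stem} and $k_{i+1},\dots,k_r$ the {\em loose roots}.

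\begin{lem}\label{lem:scan}
For either scan, with the above notation for the final stack:
\begin{enumerate}
\item Cutting at a non-zero vertex $k$ of the tree of $0$ does not decrease the record, whatever colour is given to $k$. It strictly increases the record if $k\neq k_i$.
\item For the plain scan, if $i>0$, cutting at $k_i$ preserves the record.
\item If $i<r$, setting $p(k_{i+1})=k_i$ preserves the record.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F'$ be obtained from $F$ by cutting at $k$. The two scans agree before step $k$. If that step is idle for $F$, then it is a push or a discard for $F'$, so the record increases.

Otherwise $k$ belongs to the stem of $F$, and step $k$ is a push for both forests. As long as the scans agree, the vertices above $k$ in the stack are roots of both forests. Thus the first disagreement can only occur with $k$ on top. Such a step is idle for $F$ if and only if it is idle for $F'$, and otherwise it is a push for $F$. So the first disagreement replaces a push by a pop or a discard, and increases the record.

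If $k\neq k_i$, a disagreement occurs at the latest at the next vertex of the stem. If $k=k_i$, no child of $k$ is pushed in the scan of $F$, so the plain scans agree throughout. This proves (1) and (2).

For (3), the top of the stack at step $k_{i+1}$ is $k_i$, so this step is a push for both forests. The vertex $k_{i+1}$ is never removed in the scan of $F$. Hence each later step with $k_{i+1}$ on top is idle or pushes a root, and it remains so for the modified forest. The other steps are unaffected.
\end{proof}

\begin{prop}\label{prop:strings}
For the plain scan, let $\NN_m^-\subset\NN_m$ be spanned by the forests with no loose root, and $\NN_m^+\subset \NN_m$ by those with stem $\{0\}$. Then
\[
\Cok(\NN_m,\rho)\leq\NN_m^-,\qquad\Ker(\NN_m,\rho)\leq W\otimes\NN_m^+.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:scan}(1), the records filter $(\NN_m,\rho)$. A record determines the final stack $k_0,\dots,k_r$. For every other vertex, it determines the parent or the fact that the vertex is a root. An uncoloured forest is thus determined by its record and the index $i$. By parts (2) and (3) of the lemma, every $i\in\{0,\dots,r\}$ occurs. In the subquotient, $\rho_a$ cuts only at $k_i$. The subquotient is therefore $\EE_r\otimes W^{\otimes j}$, where $j$ is the number of pops. Conclude by \eqref{eqn:E} and \eqref{eqn:semicont}.
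\end{proof}

\part{The asymptotics}

We now let $m$ tend to infinity. The two estimates are stated first, together with their applications; they are proved in the two final sections.

\section{The main results and their consequences}

\subsection{The multiplicities}
For $\lambda\vdash n$, put
\[
e(m,\lambda):=\min\{h_0(m+1,\lambda),h_1(m+1,\lambda)\}.
\]
The multiplicities of $\schur_\lambda$ in $W\otimes\PP_m$ and $\PP_m$ are $f^\lambda c(m,n-1)$ and $f^\lambda c(m,n)$. By Proposition \ref{prop:model}, the two equalities of Theorem \ref{THM:main} hold with $e=e(m,\lambda)$, and $e(m,\lambda)=0$ for $n>m$. That theorem is thus equivalent to the following.

\begin{thm}\label{thm:main}
As $m\to\infty$,
\[
\frac{e(m,\lambda)}{f^\lambda\min\{c(m,n-1),c(m,n)\}}\longrightarrow0,
\]
uniformly over $n\leq m$ and $\lambda\vdash n$ with $\lambda\notin\{(n),(1^n)\}$.
\end{thm}

We use the following estimate of Hwang \cite{Hwang}. For fixed $C$, uniformly for $1\leq n\leq C\log m$,
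\begin{equation}\label{eqn:hwang}
c(m,n)=(m-1)!\,\frac{(\log m)^{n-1}}{(n-1)!}\left(\frac1{\Gamma\big(1+\frac{n-1}{\log m}\big)}+o(1)\right).
\end{equation}
It implies that, for $1\leq n\leq m$,
\begin{equation}\label{eqn:ratio}
n/\log m\to\theta\in[0,\infty]\quad\Longrightarrow\quad c(m,n-1)/c(m,n)\to\theta .
\end{equation}
For $\theta=\infty$ one also uses that this ratio increases with $n$, since $t(t+1)\cdots(t+m-1)$ has only real roots. The limits \eqref{eqn:transition} follow from Theorem \ref{thm:main} and \eqref{eqn:ratio}.

\begin{rem}\label{rem:plancherel}
An individual bead representation corresponds to a partition $\kappa\vdash m+1$. Let $e(\kappa,\lambda)$ be the smaller of the multiplicities of $S_\kappa\boxtimes S_\lambda$ in $\HH_0(m+1,n)$ and $\HH_1(m+1,n)$. Then $\sum_\kappa f^\kappa e(\kappa,\lambda)\leq e(m,\lambda)$. So, in the situation of Theorem \ref{THM:main}, Markov's inequality gives
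\[
e(\kappa,\lambda)\leq\sqrt\eps\,\frac{f^\kappa f^\lambda}{(m+1)!}\min\{c(m,n-1),c(m,n)\}
\]
for $\kappa$ outside a set of Plancherel measure at most $\sqrt\eps$.
\end{rem}

\subsection{Configuration spaces and moduli of curves}
For free groups of fixed rank, we have the following quantitative statement.

\begin{thm}\label{thm:power}
For fixed $g\geq2$, one has $\dim(\Cok\PP_m)(\rat^g)=O(m!\,m^{g-1-1/100})$.
\end{thm}

\begin{cor}\label{cor:conf}
The estimates of Theorem \ref{THM:conf} hold.
\end{cor}

\begin{proof}
By \cite[Section 2]{BCGY}, we may take $\Gamma$ to be a wedge of $g$ circles. The cellular complex given there identifies $H_c^*(\Conf_m(\Gamma))$ with the cohomology of the multilinear part of the adjoint action map $A^{\otimes g}\otimes V\to A^{\otimes g}$, placed in degrees $m-1$ and $m$. Counting dimensions gives
\[
\dim H^m_c-\dim H^{m-1}_c=(m+g-2)!/(g-2)! .
\]
Since $A^{\otimes g}\cong\Sym(L\otimes\rat^g)$ as $L$-modules,
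\begin{equation}\label{eqn:conf}
\dim H_c^{m-1}(\Conf_m(\Gamma))=\sum_\lambda h_1(m,\lambda)\dim\schur_\lambda(\rat^g)=\dim(\Cok\PP_{m-1})(\rat^g).
\end{equation}
Theorem \ref{thm:power} now gives everything but the lower bound.

For the latter, take $n\sim\theta\log m$ with $0<\theta<1$. By \eqref{eqn:hwang} and \eqref{eqn:ratio}, for every $\lambda\vdash n$,
\begin{equation}\label{eqn:lower}
h_1(m,\lambda)\geq f^\lambda\big(c(m-1,n)-c(m-1,n-1)\big)=f^\lambda(m-1)!\,m^{\theta-\theta\log\theta-1+o(1)}.
\end{equation}
Use $\sum_{\lambda\vdash n}f^\lambda\dim\schur_\lambda(\rat^g)=g^n$ and let $\theta$ tend to $1$.
\end{proof}

\begin{cor}\label{cor:moduli}
The estimates of Theorem \ref{THM:moduli} hold.
\end{cor}

\begin{proof}
The group $\widetilde H_{m+1}(\Delta_{2,m};\rat)$ is dual to the weight zero part of $H^{m+2}_c(\mathcal M_{2,m};\rat)$. The latter is given by a formula of Petersen and Tommasi, proved with explicit coefficients in \cite[Section 1.4]{GH}. In our notation (compare \cite{P_two}), it reads
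\[
\dim\widetilde H_{m+1}(\Delta_{2,m};\rat)=\sum_{a\geq b\geq0}r_{a,b}\,h_1(m,(a,b)).
\]
Here $r_{a,b}$ is $\lfloor(a-b)/6\rfloor+1$ if $a,b$ are odd, $\lfloor(a-b)/6\rfloor$ if $a,b$ are even, and zero otherwise.

As $r_{a,b}\leq a-b+1=\dim\schur_{(a,b)}(\rat^2)$, the sum is at most \eqref{eqn:conf} for $g=2$. This gives the upper bound. For the lower bound, apply \eqref{eqn:lower} to $\lambda=(a,a)$ with $a$ odd, for which $r_{a,a}=1$ and $f^\lambda=2^{n-o(n)}$. The statement on $\widetilde H_{m+2}$ follows from Chan's Euler characteristic \cite{Chan}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

It suffices to show that every sequence of admissible pairs $(m,\lambda)$ with $m\to\infty$ has a subsequence along which the ratio tends to zero. We may therefore suppose either that $\lambda$ is constant, or that $n\to\infty$ and
\[
n/\log m\to\theta\in[0,\infty],\qquad\lambda_i/n\to\alpha_i,\qquad\lambda_i'/n\to\beta_i\quad(i\geq1).
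\]
In the second case $\sum_i(\alpha_i+\beta_i)\leq1$.

\subsection{A fixed partition}
Apply Theorem \ref{thm:blocks} with $s=2$. By \eqref{eqn:semicont}, $h_0(m+1,\lambda)$ is at most the sum of the numbers $[\Ker M:\lambda]$ over the subquotients $M=\PP_2^{\otimes j}\otimes\PP_r$, where $r\in\{0,1\}$. Such a subquotient has lowest degree $j+r$, and contains exactly one forest with $j+r$ roots.

It contributes nothing if $j+r\geq n$. By Example \ref{exam:P2}, it also contributes nothing if $(j,r)=(n-1,0)$, since $\lambda\neq(n)$. Each remaining subquotient contributes at most $2^nf^\lambda$.

The number of subquotients with $j+r\leq n-2$ is at most $\sum_{i\leq n-2}c(m,i)$. If $(j,r)=(n-2,1)$, the vertex of the last block is isolated, since a child of it would be active. So the number of these is at most $m\,c(m-1,n-2)\leq2c(m,n-2)$. By \eqref{eqn:hwang}, the total contribution is $o(c(m,n-1))$, and $c(m,n-1)\leq c(m,n)$ for large $m$. This settles the case of constant $\lambda$.

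\subsection{Isolating a tensor factor}
From now on $n\to\infty$. Put
\[
\nu=n\ \text{ if }\theta\geq1,\qquad\nu=n-1\ \text{ if }\theta<1.
\]
For a $T$-module $M$, put correspondingly
\[
\Delta_d(M)=(\Cok M)_d\ \text{ if }\theta\geq1,\qquad\Delta_d(M)=(\Ker M)_{d+1}\ \text{ if }\theta<1.
\]
By Proposition \ref{prop:model} and \eqref{eqn:ratio}, it suffices to prove
\begin{equation}\label{eqn:goal}
[\Delta_\nu(\PP_m):\lambda]=o\big(f^\lambda c(m,\nu)\big).
\end{equation}

Call an integer $i$ {\em allowed} if $\theta^{-i}<\infty$, with the convention $\theta^0=1$. By \eqref{eqn:ratio}, $c(m,\nu+i)/c(m,\nu)\to\theta^{-i}$ for all allowed $i$.

For $0\neq B\in\nat[t]$, let $\pi_B(d)=B_d\theta^d/B(\theta)$. For $\theta=0$ or $\infty$ this is interpreted as a limit, so that $\pi_B$ is concentrated on the lowest or highest degree of $B$.

\begin{lem}\label{lem:transfer}
Let $0\neq B\in\nat[t]$ be fixed, with only real roots. Let $Q\in\nat[t]$ and $a>0$ depend on $m$, and suppose that $(BQ)_{\nu+i}/a\to\theta^{-i}$ for all allowed $i$. Then $\limsup B_dQ_{\nu-d}/a\leq2\pi_B(d)$ for every $d$.
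\end{lem}

\begin{proof}
Suppose that $\theta=\infty$ and let $D=\deg B$. Then $B_DQ_{\nu-D}\leq(BQ)_\nu$, whereas $Q_{\nu-d}\leq(BQ)_{\nu+D-d}=o(a)$ for $d<D$. The case $\theta=0$ is the same, using the lowest degree.

For $0<\theta<\infty$, each $Q_{\nu+i}/a$ is bounded. We may pass to a subsequence along which all the limits $q_i=\theta^i\lim Q_{\nu+i}/a$ exist. These are non-negative and satisfy $\sum_dB_d\theta^dq_{i-d}=1$ for all $i\in\mathbb Z$; in particular, they are bounded. Hence $q_i-1/B(\theta)$ is a bounded two-sided solution of a homogeneous linear recurrence whose characteristic roots are real and negative. It is therefore of the form $b(-1)^i$. Non-negativity forces $|b|\leq1/B(\theta)$, so that $q_{-d}\leq2/B(\theta)$, as required.
\end{proof}

\subsection{Partitions far from a row and a column}
Suppose that $\alpha_1<1$ and $\beta_1<1$. Let $\phi$ be the ring homomorphism on symmetric functions given on power sums by
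\[
\phi(p_1)=1,\qquad\phi(p_k)=\sum_i\alpha_i^k-\sum_i(-\beta_i)^k\quad(k\geq2).
\]
We apply $\phi$ to a functor through its character. Vershik and Kerov \cite{VK} proved that the normalized character of $S_\lambda$, at a fixed permutation with non-trivial cycles of lengths $k_1,k_2,\dots$, tends to $\prod_j\phi(p_{k_j})$. Equivalently, for each fixed functor $G$, homogeneous of degree $d$,
\begin{equation}\label{eqn:VK}
[G\otimes W^{\otimes(n-d)}:\lambda]/f^\lambda\longrightarrow\phi(G).
\end{equation}
In particular $\phi$ is non-negative on functors. Our hypothesis gives
\[
\phi(\Sym^2W)=\tfrac12\big(1+\phi(p_2)\big)<1,\qquad\phi(U)=\tfrac23\big(1-\phi(p_3)\big)>0 .
\]

Let $M=\PP_s^{\otimes J}$. Its underlying functor is $B(W)$, for $B=\big(t(t+1)\cdots(t+s-1)\big)^J$. By Corollary \ref{cor:blocks} and \eqref{eqn:semicont}, for large $m$,
\[
\Delta_\nu(\PP_m)\leq\bigoplus_d\big(\Delta_d(M)\otimes W^{\otimes(\nu-d)}\big)^{\oplus Q_{\nu-d}},
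\]
where $(BQ)_i=c(m,i)$ for $i\geq sJ$. Lemma \ref{lem:transfer} and \eqref{eqn:VK} yield
\[
\limsup\frac{[\Delta_\nu(\PP_m):\lambda]}{f^\lambda c(m,\nu)}\leq2\eps(M),\qquad\text{where }\ \eps(M):=\sum_{d:\,B_d\neq0}\pi_B(d)\frac{\phi(\Delta_d(M))}{B_d}.
\]
It remains to choose $s$ and $J$ making $\eps(M)$ arbitrarily small.

If $\theta\in\{0,\infty\}$, take $s=2$ and $J$ odd. By Example \ref{exam:P2}, $\eps(M)$ is $\phi(\Sym^{J+1}W)$ or $\phi(\Sym^2W)^J$. Both are at most $\phi(\Sym^2W)^{(J+1)/2}$, which tends to zero as $J\to\infty$.

If $0<\theta<\infty$, put $\phi_\theta(G)=\sum_d\theta^d\phi(G_d)$. This is additive and multiplicative, and
\[
\eps(M)=\phi_\theta(M)^{-1}\sum_d\theta^d\phi(\Delta_d(M)).
\]
Let $G=\PP_{r+1}^{\otimes3r}$. By Proposition \ref{prop:free}, $G\succeq(\EE_r\otimes U^{\otimes r})\oplus R$ with $R$ trivial, and $\phi_\theta(R)<\phi_\theta(G)$ because $\phi(U)>0$. Expanding the tensor power gives
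\[
G^{\otimes j}\succeq(\EE_r\otimes Z)\oplus R^{\otimes j}
\]
for a trivial module $Z$. Using \eqref{eqn:E}, \eqref{eqn:semicont} and $\phi_\theta(\EE_r)\phi_\theta(Z)\leq\phi_\theta(G)^j$, we obtain
\[
\eps(G^{\otimes j})\leq\frac{\min\{1,\theta^r\}}{1+\theta+\dots+\theta^r}+\left(\frac{\phi_\theta(R)}{\phi_\theta(G)}\right)^j.
\]
The first term is at most $1/(r+1)$. Letting $j$, and then $r$, tend to infinity proves \eqref{eqn:goal}.

\subsection{Partitions close to a row or a column}
Suppose finally that $\alpha_1=1$ (respectively $\beta_1=1$). Let $\kappa$ be the first row (respectively column) of $\lambda$, and let $\bar\lambda\vdash\ell$ be the partition that remains on removing it. Then $\ell=o(n)$, and $\ell\geq1$ by the hypothesis on $\lambda$. In the row case, the hook length formula gives
\begin{equation}\label{eqn:hook}
f^\lambda=\binom n\ell f^{\bar\lambda}\prod_{j=1}^{\ell}\frac{n-\ell-j+1}{n-\ell-j+1+\bar\lambda'_j}\geq\binom n\ell f^{\bar\lambda}\Big(1-\frac\ell{n-2\ell}\Big)
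\end{equation}
for large $m$. The inequality also holds in the column case, by conjugation.

Let $Y$ be a second vector space, and let $M$ be the part of $\PP_m(W\oplus Y)$ of degree $\ell$ in $Y$. We consider only the action of $W$ on $M$, and grade $M$ by total degree. It is spanned by forests with $\ell$ {\em marked} roots, coloured by $Y$, the other roots being coloured by $W$. There are
\[
a_i:=\binom i\ell c(m,i)
\]
marked forests with $i$ roots. Since $\ell=o(n)$, we have $a_{\nu+i}/a_\nu\to\theta^{-i}$ for allowed $i$.

\begin{lem}\label{lem:marked}
Fix $s\geq1$. Then $M\succeq\big((\NN_s,\rho)\otimes Q'(W)\ \oplus\ R'(W)\big)\otimes Y^{\otimes\ell}$, where $Q',R'\in\nat[t]$ and $(t^\ell R')_i\leq a_i(\ell+s)/i$ for $i\geq\ell+s$.
\end{lem}

\begin{proof}
For a marked forest, let $r$ be the smallest marked root. Let $X$ be the union of the tree of $r$ and of the unmarked trees with root greater than $r$. Consider a term of \eqref{eqn:action} with $a\in W$. Marks can only move to larger vertices, so $r$ does not decrease. If $r$ is unchanged and the cut is outside $X$, the number of edges outside $X$ decreases. If $r$ is unchanged and the cut is inside $X$, then $X$ and the marked forest outside $X$ are unchanged.

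Filter first by $r$ and then by the number of edges outside $X$. The remaining terms are exactly those of $\nabla_a$ on $X$, with $r$ in the role of $0$. So the associated graded is a sum of modules $(\NN_{|X|-1},\nabla)\otimes W^{\otimes j}\otimes Y^{\otimes\ell}$. By Lemma \ref{lem:two_actions}, we may replace $\nabla$ by $\rho$. For $l\geq s$, filtering by the number of roots greater than $s$ gives $(\NN_l,\rho)\succeq(\NN_s,\rho)\otimes Q''(W)$, with $Q''=(t+s+1)\cdots(t+l)$.

The summands with $|X|\leq s$ are made trivial and form $R'$. For these, all the marks lie among the last $\ell+s$ roots. Hence $(t^\ell R')_i\leq\binom{\ell+s}\ell c(m,i)\leq a_i(\ell+s)/i$, where the last step uses $\ell\geq1$.
\end{proof}

Put $B=(t+1)\cdots(t+s)$. Call a forest on $\{0\}\cup\mathbf s$ {\em bad} if it has no loose root (when $\theta\geq1$), or if its stem is $\{0\}$ (when $\theta<1$). Let $b_d$ be the number of bad forests with $d$ non-zero roots, and put $\eps_s=\sum_d\pi_B(d)b_d/B_d$.

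\begin{lem}\label{lem:walk}
One has $\eps_s\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
The number $\eps_s$ is the probability that a forest is bad, when each forest with $d$ non-zero roots is given weight $\theta^d$. If $\theta=\infty$, all non-zero vertices are loose roots. If $\theta=0$, the vertex $1$ belongs to the stem. In both cases $\eps_s=0$.

Let $0<\theta<\infty$. Independently of the earlier steps, step $k$ of the plain scan is non-idle with probability $(1+\theta)/(k+\theta)$. So the number of non-idle steps tends to infinity in probability. Each non-idle step is, independently, a root with probability $\theta/(1+\theta)$.

Along these steps, the number of loose roots performs a random walk on $\nat$. It moves up with probability $\theta/(1+\theta)$. Otherwise it moves down, except at $0$, where it stays put and the stem grows. For $\theta\geq1$ this chain is not positive recurrent, so the probability of being at $0$ tends to zero. For $\theta<1$ it is recurrent, so the stem almost surely grows at some time.
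\end{proof}

Let $Q=t^\ell Q'$ and $R=t^\ell R'$, so that $(BQ)_i+R_i=a_i$. By Lemma \ref{lem:marked} and Proposition \ref{prop:strings}, $\Delta_\nu(M)$ is a summand of a direct sum of $R_\nu+\sum_db_dQ_{\nu-d}$ copies of $W^{\otimes(n-\ell)}\otimes Y^{\otimes\ell}$. By Lemma \ref{lem:transfer}, this number is at most $(2\eps_s+o(1))a_\nu$. As $s$ is arbitrary, $o(a_\nu)$ copies suffice.

We compare this with the part of $\Delta_\nu(\PP_m)(W\oplus Y)$ of degree $\ell$ in $Y$. If $\theta\geq1$, that part is a quotient of $\Delta_\nu(M)$. If $\theta<1$, it contains $\Delta_\nu(M)$, and the quotient embeds in $Y\otimes\PP_m(W\oplus Y)$. In the relevant bidegree, the latter consists of $\binom{n-1}{\ell-1}c(m,n-1)=\frac\ell{n-\ell}a_\nu$ copies of $W^{\otimes(n-\ell)}\otimes Y^{\otimes\ell}$. In both cases, the part in question is a summand of $o(a_\nu)$ such copies.

By Pieri's rule, $\schur_\kappa(W)\otimes\schur_{\bar\lambda}(Y)$ occurs in $\schur_\lambda(W\oplus Y)$. Its multiplicity in $W^{\otimes(n-\ell)}\otimes Y^{\otimes\ell}$ is $f^{\bar\lambda}$. Hence $[\Delta_\nu(\PP_m):\lambda]=o(a_\nu f^{\bar\lambda})$. By \eqref{eqn:hook}, this gives \eqref{eqn:goal}, and Theorem \ref{thm:main} is proved. \qed

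\section{The proof of Theorem \ref{thm:power}}\label{sect:power}

We first treat $W=\rat x\oplus\rat y$. The idea is to take coinvariants for a Lie subalgebra of $\lie(W)$, for which there is a recursion in $m$.

Let $\h\subset\lie(W)$ be generated by $x$ and $z=xy-yx$, and write $M_\h=M/(xM+zM)$. We grade by the number of occurrences of $x$, so that both generators of $\h$ have degree one. For a space with this grading, put
\[
\|M\|=\sum_iq^i\dim(\text{part of $M$ of $x$-degree }i),\qquad q=\tfrac{49}{50}.
\]

\subsection{Pointed forests}

\begin{lem}\label{lem:pointed}
One has $\|(\NN_m,\nabla)_\h\|=O(m!\,m^{1.96})$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:two_actions}, we may use $\rho$ in place of $\nabla$. Take the basis of forests coloured by $x$ and $y$, and the restricted scan of Section \ref{subsect:scan}. The colours of the loose roots of $F$, read from the bottom, form a word $w(F)$ that does not contain $yy$.

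Suppose that $w(F)=aw'$ for a letter $a$. Lemma \ref{lem:scan} provides a forest $F'$ with the same record such that $w(F')=w'$ and $\rho_aF'\equiv F$, modulo the submodule spanned by the forests of greater record. So $F\equiv\rho_xF'$ if $w(F)$ begins with $x$. If $w(F)$ begins with $yx$, applying this twice gives
\[
F\equiv\rho_y\rho_xF''=\rho_x\rho_yF''-\rho_zF''.
\]
By descending induction on the record, the coinvariants are spanned by the forests for which $w(F)$ is empty or equal to $y$.

To count these, put $\xi=5/6$ and $\eta=15/16$, and give $F$ the weight $q^i\xi^j\eta^l$. Here $i$ is the $x$-degree of $F$, and $j,l$ are the numbers of letters $x,y$ in $w(F)$. Extend a forest on $\{0,\dots,k-1\}$ by the vertex $k$. There are $k-1$ idle extensions, which preserve the weight. There are three others: $k$ is a root coloured $x$, a root coloured $y$, or a child of the top of the stack. Together these multiply the weight by
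\[
q\xi+\eta+1,\qquad q\xi+\eta+\xi^{-1}\qquad\text{or}\qquad q\xi+2\eta^{-1},
\]
according as the word is empty, ends in $x$ or ends in $y$. All three numbers are less than $2.96$. The total weight is therefore at most $\prod_{k=1}^m(k+1.96)=O(m!\,m^{1.96})$. The spanning forests have weight at least $\eta q^i$, and the result follows.
\end{proof}

\subsection{The recursion}

\begin{lem}\label{lem:recursion}
The numbers $\omega_m=\|(\PP_m)_\h\|$ satisfy
\[
\omega_{m+1}\leq\|(\NN_m,\nabla)_\h\|+2q\sum_{j=0}^m\frac{m!}{j!}\,\omega_j .
\]
\end{lem}

\begin{proof}
Use the vertex set $\{0\}\cup\mathbf m$. Separating the colour of $0$ gives $\PP_{m+1}=W\otimes\NN_m$, and \eqref{eqn:action} becomes
\[
a\cdot(b\otimes F)=b\otimes\nabla_aF-a\otimes\rho_bF .
\]
Let $I=W\otimes T$ be the augmentation ideal of $T$, so that $\PP_{m+1}=I\otimes_T(\NN_m,\rho)$. Since $\nabla$ commutes with $\rho$, the action of $a$ is the difference of two commuting actions, namely $\nabla_a$ on $\NN_m$ and left multiplication by $a$ on $I$. Hence, for $u\in\{x,z\}$ and $w\in I$,
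\begin{equation}\label{eqn:h_action}
u\cdot(w\otimes F)=w\otimes\nabla_uF\pm uw\otimes F=w\otimes\nabla_uF\pm u\otimes\rho_wF,
\end{equation}
with sign $-$ for $x$ and $+$ for $z$.

It follows that $M=x\otimes\NN_m+z\otimes\NN_m$ is an $\h$-submodule, and that $F\mapsto y\otimes F$ is a surjection of $\h$-modules from $(\NN_m,\nabla)$ to $\PP_{m+1}/M$. This accounts for the first term.

Let $M^j\subset M$ be spanned by the elements $x\otimes F$ and $z\otimes F$ for which $F$ has at least $j$ vertices outside the tree of $0$. The operators $\rho_w$, for $w\in I$, strictly increase the number of such vertices, and the $D_a$ preserve it. So \eqref{eqn:h_action} shows that $M^j$ is an $\h$-submodule, and that $\h$ acts on $M^j/M^{j+1}$ through $D$. There are $\binom mj(m-j)!=m!/j!$ choices for the tree of $0$. Thus $M^j/M^{j+1}$ is a quotient of $2\,m!/j!$ copies of $\PP_j$, each shifted by one in $x$-degree. Conclude by right exactness of coinvariants.
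\end{proof}

\subsection{The proof}
Put $\sigma_m=\sum_{j\leq m}\omega_j/j!$. As $2q=1.96$, Lemmas \ref{lem:pointed} and \ref{lem:recursion} give
\[
\sigma_{m+1}\leq\Big(1+\frac{1.96}{m+1}\Big)\sigma_m+O(m^{0.96}).
\]
Hence $\sigma_m=O(m^{1.96}\log m)$. Applying the lemmas again, $\omega_m=O(m!\,m^{0.96}\log m)$.

Now $\Cok\PP_m$ is a quotient of $(\PP_m)_\h$. Its part of $x$-degree at most $1.2\log m$ therefore has dimension at most
\[
q^{-1.2\log m}\,\omega_m\leq m^{0.025}\omega_m .
\]
On the other hand, the whole of $\PP_m$ in $x$-degrees greater than $1.2\log m$ has dimension at most
\[
1.2^{-1.2\log m}\prod_{k=0}^{m-1}(k+2.2)=O(m!\,m^{1.2-0.218}).
\]
Both bounds are $O(m!\,m^{0.99})$, which proves the theorem for $g=2$.

For $g\geq3$, write $\rat^g=W\oplus Y$ with $\dim W=2$, and retain only the action of $W$. Cuts in trees coloured by $Y$ decrease the total number of vertices in such trees. Filtering by this number gives
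\[
\dim(\Cok\PP_m)(\rat^g)\leq\sum_{j=0}^m\binom mj\dim(\Cok\PP_j)(W)\,\dim\PP_{m-j}(Y).
\]
Since $\dim\PP_i(Y)=O\big(i!\,(i+1)^{g-3}\big)$, each term is $O(m!\,m^{0.99+g-3})$. The sum is $O(m!\,m^{g-1-1/100})$, as required. \qed

\end{document}
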